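\documentclass[final]{siamart171218}
\usepackage{amsfonts,amssymb,mathtools}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}
\newcommand{\RSet}{\mathbb{R}}
\newcommand{\CSet}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\db}{\bar\partial}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\el}{\varepsilon|\log\varepsilon|}
\newsiamremark{hypothesis}{Hypothesis}
\crefname{hypothesis}{Hypothesis}{Hypotheses}
\newsiamremark{remark}{Remark}
\crefname{remark}{Remark}{Remarks}

\title{Long delays and buffer points for Hopf bifurcations in infinite-dimensional slow-fast systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\headers{Long delays and buffer points in infinite dimensions}{}

\begin{document}
\maketitle

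\begin{abstract}
We study analytic slow-fast systems with fast variables in a Banach space and finitely many slow variables. Avitabile, Desroches, Veltz and Wechselberger proved that such systems have centre manifolds of finite smoothness, and left open whether a slow passage through a Hopf bifurcation produces a delay of order one. We show that each of their centre manifolds carries a slow manifold which is invariant up to exponentially small terms, and deduce that it does. For well-posed problems we then go beyond the local theory. Under a spectral gap condition in complex time, we prove the entry-exit relation for entry times at finite distance from the bifurcation, and we locate the buffer point generated by a complex fold of the critical manifold, both with error $O(\el)$. The linear part need not generate an analytic semigroup, so the results apply to delay-differential equations as well as to parabolic and nonlocal models.
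\end{abstract}

\section{Introduction}\label{sec:intro}

When a parameter drifts slowly across a Hopf bifurcation, oscillations may set in long after the steady state has become unstable. This effect is observed in ordinary differential equations (ODEs), partial differential equations (PDEs) and delay-differential equations (DDEs), and many of the relevant models have the form
\begin{equation}\label{eq:main}
\begin{aligned}
\dot u&=Lu+R(u,v,\mu,\eps)=:F(u,v,\mu,\eps),\\
\dot v&=\eps G(u,v,\mu,\eps),
\end{aligned}
\end{equation}
where $u$ lies in a Banach space, $v\in\RSet^m$, $\mu\in\RSet^p$ and $0<\eps\ll1$.

For ODEs the phenomenon is well understood. After an example by Shishkova \cite{S73}, Neishtadt proved that in analytic systems the delay has order one on the slow time scale, and that this can fail for $C^\infty$ systems \cite{N87}. He also established the \emph{entry-exit relation} \cite{N88}: an orbit which approaches the critical manifold at slow time $a$ leaves it at the time $b$ for which $\int_a^b\real\lambda=0$, where $\lambda$ is the critical eigenvalue. The relation holds only up to a \emph{buffer point}, determined by singularities in complex time \cite{S73,DD91}. In 2026, Neishtadt located the buffer point, with error $O(\el)$, in the generic case in which the singularity is a complex fold of the critical manifold \cite{N26}.

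Less is known in infinite dimensions. In 1994, Su proved a delay for a spatially heterogeneous FitzHugh--Nagumo equation \cite{Su94}. Kaper and Vo \cite{KV18}, and Goh, Kaper and Vo \cite{GKV}, analysed delays and buffer curves in specific reaction-diffusion models. Exponentially accurate slow manifolds with infinitely many fast variables were constructed by Kristiansen and Wulff for Hamiltonian problems \cite{KW}, and a Fenichel theory for attracting critical manifolds in Banach spaces is given in \cite{DAB}.

A general local theory for \cref{eq:main} is due to Avitabile, Desroches, Veltz and Wechselberger \cite{ADVW}. Their main result, Theorem 4.5, reduces \cref{eq:main} to a slow-fast ODE on a centre manifold. The reduced equation is only $C^k$, so at a Hopf point it yields only a delay which vanishes with $\eps$. The existence of a delay of order one is posed as an open problem in \cite[Sections 5.2 and 7]{ADVW}.

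The main contribution of this article is to solve this problem and to compute the delay up to the buffer point. We proceed as follows.
\begin{enumerate}
\item We keep the hypotheses of \cite[Theorem 4.5]{ADVW}, with $R,G$ analytic and $L$ invertible, as it is at a Hopf point. We prove that on \emph{every} centre manifold there is a fast coordinate $z$ with
\[
\dot z=\big(\Lambda(v,\mu)+O(|z|+\eps)\big)z+O(\e^{-c/\eps})
\]
(\cref{thm:cm}). A delay of order one follows (\cref{cor:local}).
\item For well-posed problems we prove the entry-exit relation for solutions of the full system, on intervals $[a,b]$ which need not be short (\cref{thm:entryexit}).
\item At a complex fold we prove that all solutions which enter early enough leave within $O(\el)$ of the buffer point (\cref{thm:buffer}). This is the accuracy obtained for ODEs in \cite{N26}.
\end{enumerate}

The first step adapts the iteration of \cite{N87}; see also \cite{KW}. The other two need a different method. The ODE proofs continue solutions along curves in complex time, and require the non-critical eigenvalues to be stable along those curves \cite[condition 5]{N26}. For a DDE this fails along every curve which is not horizontal. We therefore give up holomorphic continuation. We integrate the two critical modes vertically and the infinite-dimensional remainder horizontally. The resulting function is not holomorphic, but its $\db$-derivative solves a linear system, from which we can bound it with the sharp exponential rate. The use of functions with small $\db$-derivative is classical in other contexts \cite{D93}, and the role of a Riccati equation at distance $\eps^{2/3}$ from the fold is known from \cite{N26}.

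The paper is structured as follows: \cref{sec:examples} introduces the examples; \cref{sec:setup} contains notation and preparatory results; \cref{sec:cm,sec:global,sec:buffer} carry out steps 1--3; in \cref{sec:applications} we return to the examples; we conclude in \cref{sec:conclusions}.

\section{Motivating examples}\label{sec:examples}

\subsection{Slow passage through a Hopf bifurcation in DDEs and PDEs}
A long delay is observed numerically in \cite{ADVW} for the DDE
\begin{equation}\label{eq:dde}
\dot u(t)=v(t)u(t)-u(t)^3-u(t-r)+d,\qquad \dot v=\eps .
\end{equation}
At an equilibrium of the fast subsystem there are eigenvalues with $\imag\lambda_k\to\pm\infty$ and $\real\lambda_k=O(\log|\lambda_k|)$. Hence $\sup_k\real(\e^{i\theta}\lambda_k)=\infty$ whenever $\e^{i\theta}\notin\RSet$, and the linearised problem is ill-posed in every non-real direction of time. A second example is the FitzHugh--Nagumo model of \cite{Su94,ADVW},
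\begin{equation}\label{eq:fhn}
\partial_tu_1=\partial_s^2u_1+u_1-u_1^3/3-u_2+vI(s),\quad
\partial_tu_2=u_1+c-bu_2,\quad \dot v=\eps,
\end{equation}
with periodic boundary conditions and a current profile $I\in H^2_{\rm per}$.

\subsection{A model with an explicit buffer point}
The planar model of \cite{N26} can be coupled to an infinite-dimensional variable $w$:
\begin{equation}\label{eq:model}
\dot\zeta=\zeta^2+1+iv+N_1,\qquad \dot w=L_0w+N_2,\qquad \dot v=\eps(1+N_3).
\end{equation}
Here $\zeta\in\CSet\cong\RSet^2$, the $N_j$ are continuous polynomials in $(\real\zeta,\imag\zeta,w,v,\eps)$, and $N_1,N_2,N_3,D_wN_2$ vanish for $(w,\eps)=0$. There is a Hopf bifurcation at $v=0$. We shall see that the buffer point is $v=\sqrt3$ whenever $L_0$ is sufficiently damped.

\section{General setup for infinite-dimensional problems}\label{sec:setup}

\subsection{Notation}
Let $Z\hookrightarrow Y\hookrightarrow X$ be real Banach spaces, complexified when necessary, and let $L\in\cL(Z,X)$. Throughout, $R$ and $G$ are real analytic on an open subset of $Z\times\RSet^{m+p+1}$, with values in $Y$ and $\RSet^m$, respectively. Solutions are continuous into $Z$ and $C^1$ into $X$. Unless indicated otherwise, $|\cdot|$ is the norm of $Z$ for states and the norm of $Y$ for forcing terms.

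The slow time is $x=\eps t$, and $\tau=x+iy$ is the complex slow time. A prime denotes $d/dx$ or $d/d\tau$, and $\db=(\partial_x+i\partial_y)/2$. Positive constants $c,C$ are independent of $\eps$ and may change from line to line. All statements are meant for sufficiently small $\eps>0$.

\subsection{Preparatory results}
The following hypothesis is used in \cref{sec:global,sec:buffer}, but not in \cref{sec:cm}.

\begin{hypothesis}[Well-posedness]\label{hyp:wp}
For all $T>0$, $u(0)\in Z$ and $f\in C([0,T],Y)$, the equation $\dot u=Lu+f$ has a unique solution on $[0,T]$. It satisfies $\sup|u|\le C_T|u(0)|+\delta_T\sup|f|$, where $\delta_T\to0$ as $T\to0$.
\end{hypothesis}

By contraction on short intervals, the same then holds for $L+B(t)$ with $B$ continuous into $\cL(Z,Y)$, and the solution operators are locally Lipschitz in $B$. Likewise \cref{eq:main} has unique local solutions, which continue while they stay in a small tube around a compact subset of the domain of $R$ and $G$. For constant $B$ we obtain a semigroup on $Z$. Its growth bound $\omega(L+B)$ is upper semicontinuous in $B$.

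\begin{lemma}[Slowly varying linear equations]\label{lem:slow}
Assume \cref{hyp:wp}. Let $\mathcal K\subset\CSet$ be compact, and let $B\colon\mathcal K\to\cL(Z,Y)$ and $\omega_+\colon\mathcal K\to\RSet$ be continuous, with $\omega(L+B(\tau))<\omega_+(\tau)$. There is $C$ with the following property. If $\eps\partial_xw=(L+B)w+f$ on a horizontal segment in $\mathcal K$ with left end $\tau_0$, and $m>0$ is Lipschitz with $\eps\partial_x\log m\ge\omega_+$, then
\[
\sup\frac{|w|}{m}\le C\Big(\frac{|w(\tau_0)|}{m(\tau_0)}+\sup\frac{|f|}{m}\Big).
\]
\end{lemma}
\begin{proof}
Each point of $\mathcal K$ has a neighbourhood on which $\e^{-\omega_+t}\|\e^{t(L+B)}\|$ decays exponentially, uniformly in $\tau$. By compactness this quantity is at most $1/4$ at some time $T$ common to all $\tau\in\mathcal K$. Divide the segment into steps of length $\eps T$. On each step $B$ and $\omega_+$ vary by $o(1)$, so across it $|w|/m$ is multiplied by at most $1/2$ and increased by at most $C\sup|f|/m$. Within a step the same holds with $1/2$ replaced by $C$. Summing a geometric series gives the assertion.
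\end{proof}

\begin{remark}\label{rem:C1}
Suppose that $B$ and $f$ are $C^1$ in $(x,y)$, and that $w$ and $f$ vanish near the left ends of the segments. Applying \cref{lem:slow} to difference quotients shows that $w$ is $C^1$ into $Z$, and that its derivatives solve the differentiated equation.
\end{remark}

For finite-dimensional components we use an elementary comparison principle. Along a segment starting at $\tau_0$, with the prime denoting the derivative along the segment and $g>0$,
\begin{equation}\label{eq:comp}
\eps|z|'\le a|z|+f,\quad \eps(\log m)'\ge a+g
\quad\Longrightarrow\quad
\sup\frac{|z|}m\le\frac{|z(\tau_0)|}{m(\tau_0)}+\sup\frac{f}{gm}.
\end{equation}

The next lemma converts an accurate slow manifold into an entry-exit relation. Let $I$ be a compact interval with $0$ in its interior. Let $\lambda_1,\lambda_2\in C(I,\CSet)$ have common real part $\Phi'$, with $x\Phi'(x)>0$ for $x\ne0$. Let $A_h(x)$ be a family of operators as in \cref{lem:slow}, with $\omega(A_h(x))<\Phi'(x)$. For $x_0$ in a fixed compact subset of $I\cap(-\infty,0)$, put
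\[
\cE(x)=\e^{(\Phi(x)-\Phi(x_0))/\eps}.
\]
We consider functions $d=(z_1,z_2,w)$ and $q$, where $w$ may be absent, such that
\begin{equation}\label{eq:passage}
\begin{gathered}
\eps z_j'=\lambda_jz_j+f_j,\qquad \eps w'=A_hw+f_3,\qquad
|f|\le C_0(|d|+|q|+\eps)|d|+\eps^3\cE,\\
|q'|\le C_0(|d|+|q|+\eps),\qquad |q(x_0)|\le C_0\eps .
\end{gathered}
\end{equation}
By Gronwall's inequality there is $C_*=C_*(C_0,I)$ such that $|q|<C_*\eps$ as long as $\int_{x_0}^x|d|\le\eps$. We require \cref{eq:passage} only while $|q|\le C_*\eps$ and $|d|\le1/C_0$.

\begin{lemma}[Passage]\label{lem:passage}
Let $K\ge1$. There is $C$ such that the following holds for every small $\eta>0$. Let $|d(x_0)|\le\alpha$ with $\eps\le\alpha\le\eta$, and let $0<x_*\in I$ satisfy $\alpha\cE(x_*)=\eta$. Then $|q|<C_*\eps$ and $|d|\le C\alpha\cE$ on $[x_0,x_*]$. If $|z(x_0)|\ge\alpha/K$, then also $|z|\ge\alpha\cE/C$ there.
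\end{lemma}
\begin{proof}
\emph{Step 1. Upper bound.} Consider the maximal subinterval on which $\int_{x_0}^x|d|\le\eps$ and $|d|\le\sqrt\eta$, and let $S(x)=\sup_{[x_0,x]}|d|/\cE$. Variation of constants for $z$, and \cref{lem:slow} with $m=\cE$ for $w$, give
\[
S(x)\le C\alpha+C(\sqrt\eta+\eps)S(x)+C\int_{x_0}^x(1+|d|/\eps)S .
\]
Hence $S\le C\alpha$, with $C$ independent of $\eta$. The function $\Phi$ is monotone on both sides of $0$, and $|\Phi'|\ge c$ near $x_0$ and $x_*$, so $\int_{x_0}^{x_*}\alpha\cE\le C\eta\eps$. For small $\eta$ both defining inequalities are therefore strict, and the subinterval is $[x_0,x_*]$.

\emph{Step 2. Lower bound.} Take $\omega_+=\Phi'-g$ in \cref{lem:slow}, with $g>0$ small. Let $C'\ge1$ be the resulting constant, and $K_1=2C'K$. As long as $|w|\le K_1|z|$ and $\eps^2\cE\le|z|$, we have $|f|\le CK_1(|d|+\eps)|z|$, hence
\[
\big|\eps(\log|z|)'-\Phi'\big|\le CK_1(|d|+\eps)\le g .
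\]
Integration gives $|z|\ge c|z(x_0)|\cE>\eps^2\cE$. \Cref{lem:slow} with $m=|z|$ gives $|w|/|z|\le C'(K+CK_1(\sqrt\eta+\eps))<K_1$. So both conditions persist up to $x_*$.
\end{proof}

\section{Centre manifold reduction for analytic systems}\label{sec:cm}

\subsection{Preliminary hypotheses}
We collect Hypotheses 4.2--4.4 of \cite{ADVW}.

\begin{hypothesis}[Centre manifold setting]\label{hyp:cm}
\begin{romannum}
\item $R(0)=0$ and $D_uR(0)=0$.
\item The part $\sigma_c$ of $\sigma(L)$ on the imaginary axis consists of finitely many eigenvalues of finite multiplicity, and the rest of $\sigma(L)$ is at distance greater than $\gamma>0$ from this axis. We write $P_c$ for the spectral projector onto the centre subspace $E_c$, and $P_{su}=\id-P_c$.
\item For $\eta\in[0,\gamma]$ and each continuous $f\colon\RSet\to P_{su}Y$ with $\sup\e^{-\eta|t|}|f|<\infty$, the equation $\dot w=Lw+f$ has a unique solution $w\colon\RSet\to P_{su}Z$ with $\sup\e^{-\eta|t|}|w|<\infty$. In these norms, $f\mapsto w$ is bounded by a continuous function of $\eta$.
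\end{romannum}
\end{hypothesis}

By \cite[Theorem 4.5]{ADVW}, for each $k\ge2$ there is a locally invariant $C^k$ manifold $u=u_c+\Psi(u_c,v,\mu,\eps)$, where $u_c\in E_c$ and $\Psi$ takes values in $P_{su}Z$. It satisfies $\Psi(0)=0$, $D_{u_c}\Psi(0)=0$ and, near the origin, the invariance equation \cite[Chapter 2]{HI}
\begin{equation}\label{eq:inv}
D_{u_c}\Psi\,P_cF+\eps D_v\Psi\,G=P_{su}F\qquad\text{at }u=u_c+\Psi .
\end{equation}
We call any $C^2$ map with these properties a \emph{reduction function}.

\subsection{Centre-manifold results}
If $0\notin\sigma(L)$, the critical manifold is locally an analytic graph $u=h_*(v,\mu)$.

\begin{theorem}[Exponentially accurate reduction]\label{thm:cm}
Assume \cref{hyp:cm} and $0\notin\sigma(L)$. There is a map $h^\eps(v,\mu)=h_*(v,\mu)+O(\eps)$, real for real arguments and holomorphic on a neighbourhood of $0$ independent of $\eps$, such that for every reduction function $\Psi$ the following holds on an $\eps$-independent neighbourhood of the origin.
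\begin{romannum}
\item $|P_{su}h^\eps-\Psi(P_ch^\eps,v,\mu,\eps)|\le C\e^{-c/\eps}$.
\item In the coordinate $z=u_c-P_ch^\eps(v,\mu)$, the reduced equation is
\begin{equation}\label{eq:reduced}
\begin{aligned}
\dot z&=\big(\Lambda(v,\mu)+O(|z|+\eps)\big)z+O(\e^{-c/\eps}),\\
\dot v&=\eps\big(G(h_*,v,\mu,0)+O(|z|+\eps)\big).
\end{aligned}
\end{equation}
Here $\Lambda$ is $C^1$, $\Lambda(0,0)=L|_{E_c}$, and the eigenvalues of $\Lambda(v,\mu)$ are eigenvalues of $D_uF(h_*,v,\mu,0)$.
\end{romannum}
\end{theorem}
\begin{proof}
We suppress the arguments $(v,\mu,\eps)$ and proceed in three steps.

\emph{Step 1. An almost invariant graph.} Since $L$ is invertible, $F(u)=g$ has a holomorphic local solution $u=\mathcal G(g)$, which is Lipschitz in $g\in X$. Define
\[
h_0=\mathcal G(0),\qquad h_{j+1}=\mathcal G\big(\eps D_vh_j\,G(h_j)\big).
\]
Fix a small $r>0$. Let $n=\lfloor c_0/\eps\rfloor$, let $B_j\subset\CSet^m$ be the ball of radius $2r-jr/n$, and put $\delta_j=\sup_{B_j}|h_j-h_{j-1}|$ and $M=1+\sup_{B_0}|D_vh_0|$. Then $\delta_1\le C\eps$. Cauchy's estimate bounds $D_v(h_j-h_{j-1})$ by $n\delta_j/r$ on $B_{j+1}$. Suppose that $\delta_l\le2^{1-l}\delta_1$ for $l\le j$. For small $c_0$ it follows that $|D_vh_l|\le M$ on $B_{j+1}$ for $l\le j$, and
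\[
\delta_{j+1}\le C\eps(n/r+M)\delta_j\le\delta_j/2 .
\]
This induction runs up to $j=n$. The map $h^\eps=h_n$ satisfies $h^\eps=h_*+O(\eps)$, and on $B_{n+1}$
\begin{equation}\label{eq:defect}
\|F(h^\eps)-\eps D_vh^\eps G(h^\eps)\|_Z
=\eps\|D_vh_{n-1}G(h_{n-1})-D_vh_nG(h_n)\|_Z\le C\e^{-c/\eps}.
\end{equation}

\emph{Step 2. Distance from the centre manifold.} Let $v(t)$ solve $\dot v=\eps G(h^\eps(v))$, with $v(0)$ and $\mu$ small. It remains small for $|t|\le T=c/\eps$. Put $u=h^\eps(v(t))$ and $w=P_{su}u-\Psi(P_cu)$, so that $u-w$ lies on the centre manifold. We differentiate $w$, use \cref{eq:defect}, and subtract \cref{eq:inv} at $u-w$. This gives $\dot w=Lw+f$, with
\[
f=(P_{su}-D_{u_c}\Psi P_c)\big(R(u)-R(u-w)\big)-\eps D_v\Psi\big(G(u)-G(u-w)\big)+O(\e^{-c/\eps}).
\]
Since $D_uR(0)=0$, for any given $\delta>0$ we have $|f|\le\delta|w|+C\e^{-c/\eps}$ on a small enough neighbourhood. Let $m(t)=\chi(t)\exp(-\delta\sqrt{1+t^2})$, where $\chi$ is a cut-off equal to $1$ for $|t|\le T-1$ and to $0$ for $|t|\ge T$, with $|\dot\chi|\le2$. Then $mw$ is a bounded solution on $\RSet$ with forcing $mf+\dot mw$. \Cref{hyp:cm}(iii) with $\eta=0$ yields
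\[
\sup|mw|\le C\delta\sup|mw|+C\e^{-c/\eps}+C\e^{-\delta T}.
\]
Choosing $\delta$ with $C\delta\le1/2$ and evaluating at $t=0$ proves (i).

\emph{Step 3. The reduced equation.} On the centre manifold, $\dot z=P_cF-\eps P_cD_vh^\eps G$. By (i) and \cref{eq:defect}, the right-hand side is $O(\e^{-c/\eps})$ at $z=0$. Its derivative in $z$ is $\Lambda+O(|z|+\eps)$, where $\Lambda$ is the derivative of $u_c\mapsto P_cF(u_c+\Psi)$ at $u_c=P_ch_*$, $\eps=0$. This proves \cref{eq:reduced}. Letting $\eps\to0$ in (i) shows that $h_*$ lies on the centre manifold for $\eps=0$. Differentiating \cref{eq:inv} there gives $D_uF\,(\id+D_{u_c}\Psi)=(\id+D_{u_c}\Psi)\Lambda$, which proves the assertion on eigenvalues.
\end{proof}

From now on $\mu$ is fixed and omitted. A \emph{slow solution} is a solution $(u_0,v_0)(x)$ of $F(u_0,v_0,0)=0$, $v_0'=G(u_0,v_0,0)$.

\begin{corollary}[Long delay]\label{cor:local}
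Assume \cref{hyp:cm}, with $\mu=0$ and $\sigma_c$ a pair of simple nonzero eigenvalues. Let $\lambda(x)$ be the continuation of one of them along the slow solution through the origin, let $\Phi(x)=\int_0^x\real\lambda$, and assume $\real\lambda'(0)>0$. Fix a small $a<0$, and let $b>0$ satisfy $\Phi(b)=\Phi(a)$. There are $\eta,C$ such that every solution on the centre manifold with $v(a)=v_0(a)$ and $\eps\le|z(a)|\le\eta$ obeys
\[
C^{-1}\le\frac{|z(x)|}{|z(a)|\,\e^{(\Phi(x)-\Phi(a))/\eps}}\le C
\]
until the denominator reaches $\eta$ at a time $b+O(\el)$. In particular, the solution is $O(\eps)$-close to the slow solution on compact subsets of $(a,b)$.
\end{corollary}
\begin{proof}
Put $q=v-v_0$ in \cref{eq:reduced} and diagonalise $\Lambda(v_0(x))$ by a $C^1$ change of basis. If $\Phi(a)\le c/2$, then $C\e^{-c/\eps}\le\eps^3\cE$, where $x_0=a$. So \cref{lem:passage} applies, with $w$ absent.
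\end{proof}

\Cref{cor:local} answers the question in \cite{ADVW}. It allows unstable spectrum and ill-posed problems, and needs no condition on the Lyapunov coefficient.

\section{The entry-exit relation away from the bifurcation}\label{sec:global}

\subsection{Hypotheses in complex time}
Fix a slow solution and let $A(\tau)=D_uF(u_0(\tau),v_0(\tau),0)$. We no longer assume \cref{hyp:cm}. A \emph{lens} over $[a,b]$, where $a<0<b$, is a set
\[
D=\{x+iy\colon a\le x\le b,\ |y|\le g(x)\},
\]
with $g$ continuous, positive on $(a,b)$ and zero at $a$ and $b$. We put $D^+=D\cap\{y\ge0\}$.

\begin{hypothesis}[Regular lens]\label{hyp:lens}
\begin{romannum}
\item The slow solution is holomorphic near $D$, the maps $R,G$ are holomorphic near its values (at $\eps=0$), and $A(\tau)$ is invertible.
\item $A(\tau)$ has simple isolated eigenvalues $\lambda_1(\tau)$ and $\lambda_2(\tau)=\overline{\lambda_1(\bar\tau)}$, holomorphic in $\tau$, with $\imag\lambda_1<0$ on $D$. Moreover $x\real\lambda_1(x)>0$ for $x\in[a,b]\setminus\{0\}$, and
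\[
\Phi(\tau)=\real\int_0^\tau\lambda_1
\]
equals a constant $\Phi_0$ on the upper boundary of $D$.
\item Let $P_1,P_2$ be the spectral projectors of $\lambda_1,\lambda_2$, let $P_3=\id-P_1-P_2$, and let $\omega_h(\tau)$ be the growth bound of $A(\tau)$ on $P_3(\tau)Z$. Then
\[
\omega_h(\tau)<\min\{0,\real\lambda_1(\tau)\}\qquad\text{for }\tau\in D^+ .
\]
\end{romannum}
\end{hypothesis}

Conditions (i) and (ii) are those of the ODE theory \cite{N88,N26}. Condition (iii) replaces stability along complex curves. It involves each frozen operator only through its semigroup in real time.

\begin{hypothesis}[Folded lens]\label{hyp:fold}
The horizontal sections of $D$ are intervals, and $D$ has a single highest point $\tau_c=x_c+iy_c$. \Cref{hyp:lens} holds away from $\tau_c,\bar\tau_c$, and $\real\lambda_1'>0$ on $D^+\setminus\{\tau_c\}$. Near $\tau_c$ the slow solution is a holomorphic function of $s=(\tau-\tau_c)^{1/2}$, where $\arg s\in[-\pi/2,0]$ for $y\le y_c$, and $R,G$ are holomorphic near its value at $s=0$. At $s=0$ the eigenvalues $\lambda_1,\lambda_2$ remain simple and isolated, $\imag\lambda_2>0$, $\omega_h<0$, and
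\[
\lambda_1=\kappa s+O(s^2),\qquad \real\kappa>0>\imag\kappa .
\]
\end{hypothesis}

A square-root expansion with $\kappa\ne0$ is the behaviour at a generic fold \cite[Section 2]{N26}. The signs say that both boundary arcs descend from $\tau_c$.

We treat the two cases together. For a regular lens, let $\cN$ be a small compact simply connected neighbourhood of $D$, and put $\rho\equiv1$ and $y_c=1+\max g$. For a folded lens, let $\cN=D+[-\delta,\delta]$ with $\delta$ small, and let $\rho(\tau)$ be the distance to $\{\tau_c,\bar\tau_c\}$. The hypotheses on holomorphy and on the spectrum persist on $\cN$. In both cases
\begin{equation}\label{eq:geo1}
-\imag\lambda_1\ge c\rho^{1/2},\quad \imag\lambda_2\ge c\rho^{1/2}\quad\text{on }\cN,
\qquad c\rho\le y_c-|y|\le C\rho\quad\text{on }D .
\end{equation}
For a folded lens we also have, on $\cN\cap\{y\ge0\}$,
\begin{equation}\label{eq:geo2}
\begin{gathered}
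|\lambda_1|\le C\rho^{1/2},\qquad |\Phi-\Phi_0|\le C\rho^{3/2},\qquad \partial_x^2\Phi\ge c\rho^{-1/2},\\
|\real\lambda_1|\ge c\rho^{1/2}\quad\text{where }\Phi\ge\Phi_0 .
\end{gathered}
\end{equation}
Away from the corners these bounds follow from compactness and, for the last one, from the strict convexity of $\Phi$ in $x$. Near $\tau_c$ we use $\Phi-\Phi_0=\frac23\real(\kappa s^3)+O(|s|^4)$. There $\arg(\kappa s)$ and $\arg(\kappa/s)$ lie in compact subsets of $(-\pi,0)$ and $(-\pi/2,\pi/2)$, respectively. Moreover $\real(\kappa s^3)$ is positive on the two horizontal rays from $\tau_c$, and negative on the ray $\real(\kappa s)=0$.

\subsection{Normal form along the slow solution}

\begin{lemma}[Normal form]\label{lem:nf}
Assume \cref{hyp:wp}, and \cref{hyp:lens} or \cref{hyp:fold}. There is a substitution
\[
u=u_0+\eps U(\tau)+J(\tau)q+W(\tau)\xi,\qquad v=v_0+q,
\]
with $\xi=(z_1,z_2,w)\in\CSet^2\times P_3(0)Z\cong Z$, which transforms \cref{eq:main} into the holomorphic system
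\begin{equation}\label{eq:nf}
\eps\xi'=\diag(\lambda_1,\lambda_2,A_h)\,\xi+H(\tau,\xi,q),\qquad q'=M(\tau,\xi,q).
\end{equation}
The family $A_h(\tau)$ is of the type considered in \cref{lem:slow}, with growth bound $\omega_h(\tau)$. Where $\rho\ge c$, the maps $H$ and $M$ vanish to second and first order, respectively, in $(\xi,q,\eps)$. If $\rho\ge\eps^{2/3}$, $|\xi|\le C_1\eps/\rho$ and $|q|\le C_2\eps\rho^{-1/2}$, then
\begin{equation}\label{eq:HM}
\begin{gathered}
|H|\le C_3\eps^2\rho^{-2},\qquad |D_\xi H|+\rho^{1/2}|D_qH|\le C_3\eps/\rho,\\
|M|\le C(\eps/\rho+|\xi|+\rho^{-1/2}|q|),\qquad |D_\xi M|+\rho^{1/2}|D_qM|\le C,
\end{gathered}
\end{equation}
where $C_3$ depends on $C_1,C_2$ and $C$ does not.
\end{lemma}
\begin{proof}
Put $J=-A^{-1}D_vF$ and $U=A^{-1}(u_0'-\partial_\eps F)$, evaluated on the slow solution. Following Kato \cite[Section II.4]{Kato}, let $W$ solve $W'=(\sum_{j=1}^3P_j'P_j)W$ with $W(0)=\id$, so that $WP_j(0)=P_j(\tau)W$. For $j=1,2$ we have $P_j\in\cL(X,Z)$ and $LP_j=\lambda_jP_j-D_uR\,P_j\in\cL(X,Y)$. Since $P_3'=-P_1'-P_2'$, it follows that $W^{\pm1}-\id\in\cL(X,Z)$ and $L(W-\id)\in\cL(X,Y)$. Thus $W^{-1}AW$ is block diagonal and differs from $A(0)$ by a continuous family in $\cL(Z,Y)$. This proves the assertions on $A_h$.

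Substitution gives \cref{eq:nf} with $M=G(u,v,\eps)-G(u_0,v_0,0)$ and
\[
H=W^{-1}\big(R_2-\eps^2U'-\eps J'q-\eps JM-\eps W'\xi\big),
\]
where $R_2=O((|u-u_0|+|q|+\eps)^2)$ is the Taylor remainder of $R$. Near $\tau_c$, the maps $P_j$ and $W^{\pm1}$ are holomorphic in $s$, and $A^{-1}$ has a simple pole in $s$; the point $\bar\tau_c$ is symmetric. Hence
\[
|J|+|W'|\le C\rho^{-1/2},\qquad |U|\le C\rho^{-1},\qquad |J'|\le C\rho^{-3/2},\qquad |U'|\le C\rho^{-2}.
\]
In particular $u-u_0=O(\eps/\rho)=o(1)$, and \cref{eq:HM} follows term by term.
\end{proof}

We shall apply \cref{lem:slow} to $A_h$ with $\omega_+=\min\{0,\real\lambda_1(x+i|y|)\}-c$. Weights may then be multiplied by fixed powers of $\rho$, because $\eps|\nabla\log\rho|\le\eps^{1/3}$ for $\rho\ge\eps^{2/3}$. We also note that, along a vertical segment from the real axis to $\tau$,
\begin{equation}\label{eq:int}
\int\rho^{-1/2}\le C,\qquad \int\rho^{-1}\le C(1+|\log\rho(\tau)|).
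\end{equation}
Finally, we fix a smooth $\chi_0\colon\RSet\to[0,1]$, equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$.

\subsection{A slow manifold with the sharp exponential defect}

\begin{proposition}\label{prop:slow}
Assume the hypotheses of \cref{lem:nf}, and let $C_*>0$. There are $N_1>0$ and a $C^1$ function $k(x,q)$, defined for $|q|\le C_*\eps$ and for those $x\in[a,b]$ with $\Phi(x)\le\Phi_0-2\el$, such that $|k|\le C\eps^2$, $|D_qk|\le C\eps$ and
\[
\big|\eps\big(\partial_xk+D_qk\,M(x,k,q)\big)-\diag(\lambda_1,\lambda_2,A_h)k-H(x,k,q)\big|
\le\eps^{-N_1}\e^{(\Phi(x)-\Phi_0)/\eps}.
\]
\end{proposition}
\begin{proof}
\emph{Step 1. The iteration.} Let $\hat\Phi(\tau)=\Phi(x+i|y|)=\max\{\Phi(\tau),\Phi(\bar\tau)\}$, $\Phi_\eps=\Phi_0-\el$ and $D_\eps=D\cap\{\hat\Phi\le\Phi_\eps\}$. By \cref{eq:geo2}, $\nu=\sup_{D_\eps}\eps\rho^{-3/2}$ tends to $0$ with $\eps$. Put
\[
\chi(\tau)=\chi_0\big((\Phi(\tau)-\Phi_\eps)/\eps\big)\,\chi_0\big((\Phi(\bar\tau)-\Phi_\eps)/\eps\big).
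\]
Let $p\in\CSet^m$ with $|p|\le C_p\eps$, and let $\xi^0=0$. Given $\xi^n$ on $D_\eps$, define $q^n$ by $q^n(0)=p$ and
\[
\partial_xq^n=M(\tau,\xi^n,q^n)\ \text{ on the real axis},\qquad
\partial_yq^n=iM(\tau,\xi^n,q^n)\ \text{ on vertical lines}.
\]
With $H^n=H(\tau,\xi^n,q^n)$, define $\xi^{n+1}=(z_1,z_2,w)$ by
\begin{equation}\label{eq:scheme}
\begin{aligned}
\eps\partial_yz_1&=i(\lambda_1z_1+\chi H_1^n),&& z_1=0\text{ on the upper boundary},\\
\eps\partial_yz_2&=i(\lambda_2z_2+\chi H_2^n),&& z_2=0\text{ on the lower boundary},\\
\eps\partial_xw&=A_hw+\chi H_3^n,&& w=0\text{ to the left of }D_\eps .
\end{aligned}
\end{equation}
Each component is thus integrated in a direction in which it is stable.

For a regular lens, a horizontal line may meet $D_\eps$ in several intervals. We then integrate $w$ across the gaps, with $A_h$ replaced by $A_h\circ\pi$, where $\pi\colon\CSet\to\cN$ is smooth and is the identity near $D$. Such a map is obtained by clamping first $x$ and then $y$. The weights below have equal values at the two ends of a gap, and we take them constant across it. By \cref{rem:C1} all iterates are $C^1$ in $(x,y)$. They are holomorphic in $p$.

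\emph{Step 2. Bounds and convergence.} Suppose $|\xi^n|\le\eps/\rho$. By \cref{eq:HM,eq:int} and Gronwall's inequality, $|q^n|\le C_2\eps\rho^{-1/2}$, with $C_2$ depending only on $C_p$. So $|H^n|\le C_3\eps^2\rho^{-2}$. We apply \cref{eq:comp} to $z_j$, with $m=\rho^{-5/2}$ and $g=c\rho^{1/2}$, which is permitted by \cref{eq:geo1} since $\nu\to0$. We apply \cref{lem:slow} to $w$, with $m=\rho^{-2}$. The result is
\begin{equation}\label{eq:xin}
|\xi^{n+1}|\le C\eps^2\rho^{-5/2}\le C\nu\,\eps/\rho\le\eps/\rho .
\end{equation}
Similarly, $|\xi^n-\xi^{n-1}|\le S\rho^{-1/2}$ implies in turn $|q^n-q^{n-1}|\le CS$, $|H^n-H^{n-1}|\le C\nu S$ and $|\xi^{n+1}-\xi^n|\le C\nu S\rho^{-1/2}$. Hence $|H^n-H^{n-1}|\le2^{-n}$.

\emph{Step 3. The failure of holomorphy.} For a large constant $N$, put
\[
m=\e^{(\hat\Phi-\Phi_0)/\eps}(y_c-|y|)^N,\qquad S_n=\sup|\db\xi^n|/m .
\]
By \cref{eq:geo1} and $\nu\to0$,
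\begin{equation}\label{eq:mrate}
c\rho^{1/2}\le\eps\,\partial_{|y|}\log m\le-\imag\lambda_1(x+i|y|)-cN\eps/\rho .
\end{equation}
The function $\db q^n$ vanishes on the real axis. Since $M$ is holomorphic, it solves $\partial_y\db q^n=i(D_\xi M\,\db\xi^n+D_qM\,\db q^n)$. So \cref{eq:comp}, with weight $\rho^{1/2}m$ and $g=c\rho^{1/2}$, gives $|\db q^n|\le S_n\rho^{1/2}m$. As $H$ is holomorphic too, \cref{eq:HM} yields
\[
|\db H^n|\le C_3(\eps/\rho)S_nm .
\]
Now apply $\db$ to \cref{eq:scheme}. We find that $\db\xi^{n+1}$ solves the same three problems, with $\chi H^n$ replaced by $\chi\db H^n$ plus the sources $(\db\chi)H^n$ and, in the gaps, $\db(A_h\circ\pi)w$. These sources are $O(1/\eps)$, and vanish unless $m\ge c\eps^{N+1}$.

For $\db z_1$ we use \cref{eq:comp} downwards, with $a=\imag\lambda_1$ and $g=cN\eps/\rho$. This is justified by the right inequality in \cref{eq:mrate} for $y>0$, and by the left one for $y<0$. The component $\db z_2$ is symmetric. For $\db w$ we use \cref{lem:slow}, since $\eps\partial_x\log m=\real\lambda_1(x+i|y|)$ in $D_\eps$. We obtain
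\[
S_{n+1}\le\big(C/N+o(1)\big)S_n+C'\eps^{-N-3},
\]
with $C$ independent of $N$. Fixing $N>4C$ gives $S_n\le2C'\eps^{-N-3}$ for all $n$.

\emph{Step 4. Restriction to the real axis.} Where $\chi=1$, the identity $\partial_x=2\db-i\partial_y$ turns \cref{eq:scheme} into
\[
\eps\partial_x\xi^n=\diag(\lambda_1,\lambda_2,A_h)\xi^n+H^n+(H^{n-1}-H^n)+2\eps(\db z_1^n,\db z_2^n,0).
\]
Choose $n$ large, depending on $\eps$. On the real axis the last two terms are then bounded by $\eps^{-N-3}\e^{(\Phi-\Phi_0)/\eps}$, while $q^n$ solves its equation exactly.

Let $\Gamma'=D_qM|_{(\xi,q,\eps)=0}\Gamma$ with $\Gamma(0)=\id$. On the real axis $q^n=\Gamma(x)p+O(\eps)$, with a constant independent of $C_p$. For $|p|\le C_p\eps/2$, Cauchy's estimate and \cref{eq:xin} give $D_pq^n=\Gamma+O(1/C_p)$ and $D_p\xi^n=O(\eps)$. For large $C_p$, the map $p\mapsto q^n(x;p)$ therefore has a $C^1$ inverse $p(x,q)$ on $|q|\le C_*\eps$, with $D_qp$ bounded. The function $k(x,q)=\xi^n(x;p(x,q))$ has the stated properties, with $N_1=N+3$.
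\end{proof}

\subsection{Entry and exit}
For a solution of \cref{eq:main}, written in slow time, we put $\Delta(x)=|u(x)-u_0(x)|+|v(x)-v_0(x)|$.

\begin{theorem}[Entry-exit relation]\label{thm:entryexit}
Assume \cref{hyp:wp,hyp:lens}, let $K\ge1$, and put $\cE(x)=\e^{(\Phi(x)-\Phi(a))/\eps}$. There are $\eta,C$ with the following property. Let $\eps\le\alpha\le\eta$, and define $x_*=b+O(\el)$ by $\alpha\cE(x_*)=\eta$. Every solution with $v(a)=v_0(a)$ and $\Delta(a)\le\alpha$ exists on $[a,x_*]$, and satisfies there
\[
\Delta(x)\le C\big(\eps+\alpha\cE(x)\big).
\]
If in addition $\alpha\ge\sqrt\eps$ and $|(P_1+P_2)(a)(u(a)-u_0(a))|\ge\alpha/K$, then
\[
\Delta(x)\ge\alpha\cE(x)/C-C\eps ,
\]
so the solution is at distance of order one from the slow solution at time $x_*$.
\end{theorem}
\begin{proof}
Since $\partial_y\Phi>0$ on $D$ and $\Phi'(a)<0<\Phi'(b)$, \cref{hyp:lens} also holds for the lens of a slightly higher level $\Phi_1>\Phi_0$. Let $k$ be given by \cref{prop:slow} for that lens. Its defect is at most $\eps^{-N_1}\e^{(\Phi_0-\Phi_1)/\eps}\cE\le\eps^3\cE$. By \cref{lem:nf}, the functions $d=\xi-k(x,q)$ and $q$ satisfy \cref{eq:passage} with $x_0=a$. The constant $C_0$ is independent of $C_*$, because $|k|\le\eps$ and $|D_qk|\le1$ for small $\eps$. Since $u-u_0=Wd+O(\eps+|q|)$, the assertion is \cref{lem:passage}, with $\alpha,\eta,K$ multiplied by constants.
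\end{proof}

\begin{remark}\label{rem:small}
Suppose that $A(0)$ is invertible and has simple isolated eigenvalues $\pm i\omega_0\ne0$, that these cross the imaginary axis with positive speed, and that $\omega_h(0)<0$. Then \cref{hyp:lens} holds for every small level $\Phi_0>0$. So a delay of order one occurs for all solutions starting near $u_0(a)$, and no condition in complex time has to be checked.
\end{remark}

\section{The buffer point}\label{sec:buffer}
We first show that no solution follows the slow solution across the whole base of a folded lens.

\begin{proposition}\label{prop:no}
Assume \cref{hyp:wp,hyp:fold}. For every $C_0$ there is $C$ such that no solution satisfies $\Delta\le C_0\eps$ on $[a-C\el,\,b+C\el]$.
\end{proposition}
\begin{proof}
Suppose that such solutions exist for a sequence $\eps\to0$. Denote them by $(z^r,w^r,q^r)$ in the coordinates of \cref{lem:nf}, and enlarge $C_0$ so that $|z^r|+|w^r|+|q^r|\le C_0\eps$. We shall extend them to a line just below $\tau_c$, and obtain a contradiction there. Constants are chosen in the order $C_1,\dots,C_6,N,K$, and $\eps$ is taken small last. The constant $C$ in the statement is a multiple of $N$.

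\emph{Step 1. The domain.} Put
\[
\varphi=\Phi-\Phi_0-N\eps\log\frac{y_c-y}{\eps},\qquad
\Omega=\{\tau\in\cN\colon \varphi\le0,\ 0\le y\le y_c-K\eps^{2/3}\}.
\]
The function $\varphi$ is convex in $x$ and increasing in $y$. So the horizontal sections of $\Omega$ are intervals, which shrink as $y$ increases. The base is within $CN\el$ of $[a,b]$. On the two sides, where $\varphi=0$, we have $\Phi-\Phi_0\ge\frac N3\el$. There \cref{eq:geo2} gives $\rho^{1/2}\ge c(\el)^{1/3}\ge N\eps/(y_c-y)$, and the sides are graphs over $y$ with
\begin{equation}\label{eq:slope}
|dx/dy|=|\partial_y\varphi/\partial_x\varphi|\le C,
\end{equation}
where $C$ is independent of $N$ and $K$.

\emph{Step 2. The extension.} Let $\vartheta$ be a smooth cut-off, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $\tilde H,\tilde M$ be obtained from $H,M$ by multiplying the argument $z_j$ by $\vartheta(\rho|z_j|/C_1\eps)$, and the argument $q$ by $\vartheta(\rho^{1/2}|q|/C_2\eps)$. We take $C_1=2C_0\max\rho$ and $C_2\ge2C_0\max\rho^{1/2}$. With $\chi=\chi_0(\varphi/\eps)$, consider on $\Omega$ the problem
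\begin{equation}\label{eq:up}
\begin{aligned}
\eps\partial_yz_j&=i(\lambda_jz_j+\tilde H_j),&& z_j=z_j^r\text{ on the base},\\
\partial_yq&=i\tilde M,&& q=q^r\text{ on the base},\\
\eps\partial_xw&=A_hw+\chi\tilde H_3,&& w=0\text{ on the left side}.
\end{aligned}
\end{equation}
We solve it by Picard iteration among continuous functions with $|w|\le C_1\eps/\rho$. This set is preserved, since \cref{lem:slow} gives
\begin{equation}\label{eq:w}
|w|\le CC_3\eps^2\rho^{-2}.
\end{equation}
Use the supremum norm with weight $\e^{-\ell y}$, where $\ell$ is large depending on $\eps$. The $(z,q)$-component of the iteration is a Volterra operator in $y$, so its Lipschitz constant is small. That of the $w$-component is at most $CC_3\sup\eps\rho^{-3/2}\le CC_3K^{-3/2}$. Thus the iteration is a contraction for large $K$.

The data $z^r,q^r$ are $C^1$, so by \cref{rem:C1} the iterates starting from $0$ are $C^1$. Their derivatives satisfy a linear recursion with the same contraction constant and uniformly convergent coefficients. Hence the solution is $C^1$.

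Let $\bar y$ be the largest height such that
\begin{equation}\label{eq:boot}
|z_j|\le C_1\eps/\rho,\qquad |q|\le C_2\eps\rho^{-1/2}\qquad\text{on }\Omega\cap\{y\le\bar y\}.
\end{equation}
Steps 3 and 4 take place on this set, where $\tilde H=H$ and $\tilde M=M$.

\emph{Step 3. The failure of holomorphy.} Put
\[
m=\eps\rho^{-2}\e^{\varphi/\eps},\qquad S=\sup\big(|\db\xi|+\rho^{-1/2}|\db q|\big)/m .
\]
On the base, $w-w^r$ is initially $O(\eps)$. Its forcing is $O(\eps|w-w^r|)$, plus a term $O(\eps^2)$ supported where $\varphi\ge-2\eps$. \Cref{lem:slow} gives $|w-w^r|\le Cm$ there. Comparing \cref{eq:up} with the equations for $z^r,q^r$, we find on the base
\[
2\eps\db z_j=H_j(z^r,w^r,q^r)-H_j(z^r,w,q^r),\qquad
2\db q=M(z^r,w^r,q^r)-M(z^r,w,q^r),
\]
and therefore $|\db z|+|\db q|\le Cm$ on the base.

Now apply $\db$ to \cref{eq:up}. By \cref{eq:HM}, $|\db H|\le C_3(\eps/\rho)Sm$ and $|\db M|\le CSm$ along the solution. The source $(\db\chi)H_3$ is bounded by $CC_3m$, since it is supported where $\varphi\ge-2\eps$. As $\rho$ decreases with $y$,
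\[
\eps\partial_y\log m\ge-\imag\lambda_1+N\eps/\rho,\qquad
\eps\partial_y\log(\rho^{1/2}m)\ge c\rho^{1/2}.
\]
We use \cref{eq:comp} upwards for $\db z_j$ and $\db q$, and \cref{lem:slow} for $\db w$. This gives $S\le C+(2C_3/N+o(1))S$. For $N\ge8C_3$ we conclude that $S\le C_4$, with $C_4$ independent of $N$ and $K$.

\emph{Step 4. The inequalities \cref{eq:boot} are strict.} Gronwall's inequality with \cref{eq:HM,eq:int}, and \cref{eq:comp} with $\imag\lambda_2\ge c$, give
\begin{equation}\label{eq:qz2}
|q|\le C(1+C_0+C_1)\eps(1+|\log\rho|),\qquad |z_2|\le C_0\eps+CC_3\eps^2\rho^{-2}.
\end{equation}
This settles $z_2$, and also $q$ if $C_2$ is large in terms of $C_0,C_1$.

The component $z_1$ is unstable upwards, so we estimate it along curves on which $\Phi$ decreases. Along any curve,
\[
\eps\,dz_1=(\lambda_1z_1+H_1)\,d\tau+2\eps\,\db z_1\,dx ,
\]
and $|H_1|+2\eps|\db z_1|\le C_5\eps^2\rho^{-2}$ by Step 3. Hence, for a curve from $\tau_1$ to $\tau$,
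\begin{equation}\label{eq:curve}
|z_1(\tau)|\le\e^{(\Phi(\tau)-\Phi(\tau_1))/\eps}|z_1(\tau_1)|
+C_5\eps\int\e^{(\Phi(\tau)-\Phi(\tilde\tau))/\eps}\rho(\tilde\tau)^{-2}\,|d\tilde\tau| .
\end{equation}
First follow a side from the base up to $\tau$. The exponential in the integral equals $((y_c-y)/(y_c-\tilde y))^N$, and $\rho(\tilde\tau)\ge c\rho(\tau)$ by \cref{eq:slope}. Thus on the sides
\[
|z_1|\le C_0\eps+\frac{CC_5}{N}\,\frac\eps\rho .
\]
Next follow a horizontal line from either side towards the point where $\Phi$ is minimal on it. This point lies in $D$, so by \cref{eq:geo1} its real part is within $C(y_c-y)$ of $x_c$. Consequently $\rho(\tilde\tau)\ge c\rho(\tau)$ again holds for $\tilde\tau$ preceding $\tau$. With $h=|\tau-\tilde\tau|$ and $\rho=\rho(\tau)$, the convexity bound in \cref{eq:geo2} gives
\[
\Phi(\tilde\tau)-\Phi(\tau)\ge ch^2(\rho+h)^{-1/2}.
\]
The last term of \cref{eq:curve} is therefore at most
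\[
CC_5\,\eps\rho^{-2}\big(\eps^{1/2}\rho^{1/4}+\eps^{2/3}\big)\le CC_5K^{-3/4}\eps/\rho .
\]
Altogether $|z_1|\le C_0\eps+C_6(N^{-1}+K^{-3/4})\eps/\rho<C_1\eps/\rho$ for large $N$ and $K$. By continuity $\bar y=y_c-K\eps^{2/3}$, and all the estimates hold on $\Omega$.

\emph{Step 5. The limit on the top line.} Write $\tau=\tau_c+\eps^{2/3}T$ with $\imag T=-K$. For $T$ in a compact set, $\varphi/\eps\to-\infty$. So these points lie in $\Omega$, $\chi=1$ there, and $\eps m=o(\eps^{2/3})$. Define $u$ by the substitution in \cref{lem:nf}, and let $\tilde u=u-u_0$. Then $|\tilde u|\le C\eps^{1/3}/|T|$, and Step 3 gives
\begin{equation}\label{eq:top}
\eps\partial_x\tilde u=A\tilde u+D_vF\,q+\eps\partial_\eps F+R_2-\eps u_0'+o(\eps^{2/3}).
\end{equation}
By \cref{eq:w,eq:qz2} and the boundedness of $(\id-P_1)A^{-1}$, we have $q=o(\eps^{2/3})$ and $(\id-P_1)\tilde u=O(\eps^{2/3})$.

Write $P_1=\langle\zeta^*,\cdot\rangle\zeta$, with $\zeta,\zeta^*$ holomorphic in $s$, and let $\beta=\frac12\langle\zeta^*,D_u^2R(\zeta,\zeta)\rangle$ at $s=0$. Since $v_0'$ is bounded, $dv_0/ds=0$ at $s=0$. Differentiating $F(u_0,v_0,0)=0$ then shows that $du_0/ds=c_1\zeta$ at $s=0$, for some $c_1\in\CSet$. It follows that $\kappa=\langle\zeta^*,(dA/ds)\zeta\rangle=2\beta c_1$. Pairing \cref{eq:top} with $\zeta^*$, we find that $V_\eps=\beta\eps^{-1/3}\langle\zeta^*,\tilde u\rangle$ satisfies
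\[
\frac{dV_\eps}{dT}=\kappa T^{1/2}V_\eps+V_\eps^2-\frac{\kappa}{4T^{1/2}}+o(1),\qquad |V_\eps|\le\frac C{|T|},
\]
uniformly on compact sets, with $C$ independent of the set. By the Arzel\`a--Ascoli theorem, a subsequence of $V_\eps+\frac\kappa2T^{1/2}$ converges to a function $V$ with
\[
\frac{dV}{dT}=V^2-\frac{\kappa^2}4T,\qquad V=\frac\kappa2T^{1/2}+O(1/|T|)\qquad\text{on the whole line }\imag T=-K .
\]

\emph{Step 6. Contradiction.} The nonzero function $\psi=\exp(-\int V\,dT)$ solves the Airy equation $d^2\psi/dT^2=\frac14\kappa^2T\psi$. Since $\real\kappa>0>\imag\kappa$, we have $\real V\to\pm\infty$ as $\real T\to\pm\infty$. So $\psi$ and its derivatives decay exponentially at both ends of the line, and its Fourier transform $\hat\psi(k)$ with respect to $\real T$ is bounded and nonzero. The Airy equation becomes $d\hat\psi/dk=(K+4ik^2/\kappa^2)\hat\psi$. Hence $\hat\psi$ is a nonzero multiple of $\exp(Kk+4ik^3/(3\kappa^2))$, which is unbounded.
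\end{proof}

\begin{theorem}[Buffer point]\label{thm:buffer}
Assume \cref{hyp:wp,hyp:fold}. Let $a_0<a$, and assume that the slow solution extends to $[a_0,a]$, with $A(x)$ invertible and $\omega(A(x))<0$ there. There are $\eta_0,\eta,C$ such that every solution with $v(a_0)=v_0(a_0)$ and $\Delta(a_0)\le\eta_0$ has the following properties:
\begin{romannum}
\item $\Delta(x)\le C\eps$ for $a_0+C\el\le x\le b-C\el$;
\item $\Delta(x)=\eta$ for some $x$ with $|x-b|\le C\el$.
\end{romannum}
\end{theorem}
\begin{proof}
\emph{Step 1. Attraction.} On $[a_0,a/2]$ use the substitution of \cref{lem:nf} with $W=\id$. Let $m=\eps+\Delta(a_0)\e^{-c(x-a_0)/\eps}$ with $c$ small, and $S=\sup|\xi|/m$. While $\Delta\le\eta$, we have $|q|\le C\eps(1+S)$ and hence $|H|\le C\eta(1+S)m$. \Cref{lem:slow}, applied to $A$, gives $S\le C+C\eta(1+S)$. So $S\le C$ for small $\eta$. If $\eta_0$ is small compared with $\eta$, then $\Delta<\eta$ persists, and $\Delta\le Cm$ on $[a_0,a/2]$.

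\emph{Step 2. Passage.} Take $k$ from \cref{prop:slow}, and define $x_0=a+O(\el)$ by $\Phi(x_0)=\Phi_0-(N_1+3)\el$. Then the defect of $k$ is at most $\eps^3\cE$. By Step 1, \cref{lem:passage} applies to $d=\xi-k(x,q)$ with $\alpha=C\eps$. It gives $\Delta\le C\eps$ for as long as $\Phi(x)\le\Phi(x_0)$. This proves (i).

\emph{Step 3. Escape.} Suppose that $\Delta<\eta$ on $[b/2,x_1]$, where $x_1=b+C'\el$. Let $m=\eps+\e^{-c(x_1-x)/\eps}$, and $S=\sup|\xi|/m$ on this interval. As in Step 1, $|q|\le C\eps(1+S)$ and $|H|\le C\eta(1+S)m$. We estimate $w$ forwards by \cref{lem:slow}, and $z$ backwards from $x_1$ by \cref{eq:comp}. Again $S\le C+C\eta(1+S)$. Together with (i), this gives $\Delta\le C_0\eps$ on $[(a_0+a)/2,\,x_1-\el/c]$, with $C_0$ and $c$ independent of $C'$. For large $C'$ this contradicts \cref{prop:no}, which proves (ii).
\end{proof}

\begin{remark}
Every lens of lower level inside a folded lens is regular. Hence \cref{thm:entryexit} gives the exit time for each entry time in $(a,0)$, and \cref{thm:buffer} shows that the exit time is $b$ for each entry time before $a$.
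\end{remark}

\section{Applications}\label{sec:applications}

\subsection{Reaction-diffusion and nonlocal equations}
If $L$ generates a strongly continuous semigroup on $X$ with domain $Z$, then Duhamel's formula gives \cref{hyp:wp} with $Y=Z$ and $\delta_T=O(T)$. This covers \cref{eq:fhn}, with $X=L^2\times L^2$ and $Y=Z=H^2_{\rm per}\times L^2$, where $R$ is a continuous polynomial. It also covers neural field equations with analytic firing rates, for which $L$ is bounded. If $L$ is sectorial, one may take for $Y$ a fractional power space of order $\theta\in(0,1)$, with $\delta_T=O(T^\theta)$. In all these cases \cref{rem:small} gives a long delay at a transversal Hopf bifurcation whose remaining modes are exponentially stable. The steady state may be heterogeneous.

\subsection{Delay-differential equations}
\subsubsection{Function spaces and \cref{hyp:wp}}
For \cref{eq:dde} we take
\[
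X=\RSet\times L^2(-r,0),\qquad Y=\RSet\times H^1(-r,0),\qquad Z=\{(\phi(0),\phi)\colon\phi\in H^1(-r,0)\}.
\]
The operator $L(\phi(0),\phi)=(0,d\phi/d\theta)$ generates a strongly continuous semigroup on $X$ with domain $Z$ \cite{BP}. The right-hand side of \cref{eq:dde} defines a polynomial $R$ from $Z\times\RSet$ to $\RSet\times\{0\}$, and $Y=Z\oplus(\RSet\times\{0\})$. Forcing in $Z$ is handled by Duhamel's formula. For forcing $(f,0)$ and zero initial data, the solution is the history of $t\mapsto\int_0^{\max(t,0)}f$, whose $H^1$-norm is at most $C\sqrt T\sup|f|$ for $t\le T\le1$. So \cref{hyp:wp} holds.

\subsubsection{Slow passage through a Hopf bifurcation}
The linearised semigroups are eventually compact \cite{BP}, so $\omega_h$ is the largest real part of the remaining characteristic roots. By \cref{rem:small}, \cref{eq:dde} has a long delay, obeying the entry-exit relation, at every simple transversal Hopf bifurcation at which all other roots have negative real part. The same argument applies to analytic systems with finitely many constant delays.

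\subsection{An explicit buffer point}
In \cref{eq:model}, let $L_0$ be invertible and satisfy \cref{hyp:wp}, with growth bound and spectrum to the left of $-3$. For instance, $L_0$ may be a damped delay or transport operator. The slow solution is $v_0=\tau$, $w_0=0$, $\zeta_0=\e^{-i\pi/4}(\tau-i)^{1/2}$. The linearisation is triangular, with $\lambda_1=2\zeta_0$ and $\omega_h=\omega(L_0)$.

The level curves of $\Phi$ descending from $\tau_c=i$ are the rays $\arg(\tau-i)=-\pi/6$ and $-5\pi/6$. Hence $D$ is the rhombus with vertices $\pm\sqrt3,\pm i$. On $D$ we have $|\lambda_1|\le2\sqrt2<3$, and away from $\tau_c$ we have $\imag\lambda_1<0$ and $\real\lambda_1'>0$. Since $\kappa=2\e^{-i\pi/4}$, \cref{hyp:fold} holds. By \cref{thm:buffer}, solutions which start near the slow solution, at a value $v<-\sqrt3$, leave it at $v=\sqrt3+O(\el)$, whatever the coupling terms.

\subsection{The gap condition cannot be dropped}
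Consider
\[
\dot\zeta=(v-i)\zeta+w(0),\qquad \partial_tw=\partial_sw-\gamma w,\qquad\dot v=\eps,
\]
with $\gamma>0$, and $w$ in the space of bounded uniformly continuous functions from $\RSet$ to $\CSet$. Let $-1<a<0$. Here $\lambda_1=\tau-i$, $b=|a|$, and the $w$-equation has growth bound $-\gamma$. So \cref{hyp:lens} holds when $\gamma>|a|$. For the data $\zeta=\alpha$, $w(s)=\alpha\e^{-is}$ at $x=a$, variation of constants gives
\[
|\zeta(x)|=\alpha\,\e^{(x^2-a^2)/2\eps}\Big(1+\frac1\eps\int_a^x\e^{-(\sigma^2-a^2)/2\eps-\gamma(\sigma-a)/\eps}\,d\sigma\Big).
\]
If $\gamma<|a|$, the integrand has its maximum at $\sigma=-\gamma$, and the exit time tends to $(a^2-(|a|-\gamma)^2)^{1/2}<b$. Thus stability of the remaining modes does not suffice for the entry-exit relation, and in this family the threshold in \cref{hyp:lens}(iii) is exact.

\section{Conclusions}\label{sec:conclusions}
We have shown that the finite smoothness of the centre manifolds of \cite{ADVW} does not prevent a long delay: near a Hopf point, each of them carries an exponentially accurate slow manifold. For well-posed problems we have also obtained the entry-exit relation and the buffer point with error $O(\el)$, without solving the infinite-dimensional equation in any non-real direction of time.

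Some questions remain. \Cref{thm:cm} excludes a zero eigenvalue, so it adds nothing to \cite{ADVW} at real folds or Turing points. We do not know how far the gap condition can be weakened off the real axis; for ODEs it is an alternative to the condition on the stable eigenvalues in \cite{N26}, and we do not claim that it is weaker. \Cref{thm:buffer} uses the convexity assumption $\real\lambda_1'>0$, and does not treat buffer points caused by collisions of eigenvalues. Finally, problems in which the spectral gap closes with $\eps$, such as the weakly diffusive regimes of \cite{KV18,GKV}, lie outside our hypotheses.

\end{document}
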